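\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\one}{{\bf 1}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbb}{{\mathbb B}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian limits for truncated heavy tails]{Sums of truncated heavy
tailed vectors or, exactly when is the limit Gaussian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sums of hard truncated heavy tailed vectors are known to be asymptotically
Gaussian in $\bbr^d$, and in spaces of type 2, if the overshoot beyond the
truncation level has finite variance. We give necessary and sufficient
conditions for a Gaussian limit in every separable Banach space, with no
assumption on the overshoot. We show that hard truncation guarantees a
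Gaussian limit only in spaces of type 2. Finally, for $\alpha$-stable vectors
in an arbitrary space, we find the exact range of truncation levels in which
the spectral measure decides the question. This range undergoes a phase
transition at $\alpha=1/2$.
\end{abstract}

\keywords{heavy tails, truncation, Central Limit Theorem, stable law, type 2,
small ball criterion}

\maketitle

\section{Introduction}\label{sec:intro}

Many quantities that follow a power law over several orders of magnitude, such
as file sizes or insurance claims, also have a ceiling. If the sample is large
enough to reach the ceiling many times, one expects its sum to look Gaussian
rather than stable. We ask: {\bf under precisely which conditions is this
expectation correct?}

We use the model of Chakrabarty and Samorodnitsky \cite{CS}. Let $H$ be a
random vector in a real separable Banach space $\bbb$, and put
$\Theta=H/\|H\|$ (with $\Theta=0$ if $H=0$). Let $R\ge0$, the \emph{overshoot},
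be independent of $H$. Given i.i.d.\ copies $(H_j,R_j)$ of $(H,R)$ and
truncation levels $M_n\to\infty$, set
\begin{equation}\label{e:model}
X_{nj}=H_j\one(\|H_j\|\le M_n)+(M_n+R_j)\Theta_j\one(\|H_j\|>M_n),
\qquad S_n=\sum_{j=1}^nX_{nj}.
\end{equation}
Our standing assumption is that, for some probability law $\sigma$ on the unit
sphere,
\begin{equation}\label{e:standing}
E\|H\|^2=\infty,\qquad
\sigma_t:=P(\Theta\in\cdot\mid\|H\|>t)\Longrightarrow\sigma
\quad(t\to\infty).
\end{equation}
If, in addition, $P(\|H\|>\cdot)$ is regularly varying with index $-\alpha$,
$0<\alpha<2$, we say that $H$ has \emph{power tails}. Every vector in the
domain of attraction of an $\alpha$-stable law has power tails, and $\sigma$ is
then the normalized spectral measure of that law; see \cite[Chapter 3,
Corollary 6.20]{AG}. Write
$$
\lambda_n=nP(\|H\|>M_n),\qquad B_n=M_n\lambda_n^{1/2}.
$$
The truncation is \emph{hard} if $\lambda_n\to\infty$. We call $S_n$
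\emph{asymptotically Gaussian} if, for some $a_n\in\bbb$ and $D_n>0$, the
vectors $D_n^{-1}(S_n-a_n)$ converge weakly to a Gaussian law other than a
point mass.

Suppose that $H$ is attracted to an $\alpha$-stable law, the truncation is
hard, and $ER^2<\infty$. Theorem 2.2 of \cite{CS} states that, in $\bbr^d$,
\begin{equation}\label{e:CS}
B_n^{-1}(S_n-ES_n)\Longrightarrow\eta,
\end{equation}
where $\eta$ is centered Gaussian with
$\int f^2d\eta=\frac2{2-\alpha}\int f^2d\sigma$ for linear functionals $f$. The
strongest extension we know of is due to Chakrabarty \cite{C}. Under the same
assumptions he proved \eqref{e:CS} in spaces of type 2. In a general space he
showed that \eqref{e:CS} is equivalent to a small ball condition together with
$\sup_nB_n^{-1}E\|S_n-ES_n\|<\infty$. He also gave two examples in $c_0$: a
stable vector for which \eqref{e:CS} holds, and a vector for which it fails.

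In Section \ref{sec:CLT} we characterize asymptotic Gaussianity under
\eqref{e:standing} alone. This removes the moment condition on $R$, already in
$\bbr^d$, and shows that the second condition of \cite{C} is redundant. In
Section \ref{sec:type} we prove that type 2 is necessary, for each $\alpha$ and
each hard truncation sequence separately. In Section \ref{sec:stable} we take
$H$ to be stable and $\bbb$ arbitrary. The natural guess is that \eqref{e:CS}
holds if and only if $\sigma$ satisfies the classical Central Limit Theorem.
For nondecreasing $M_n$ and $R=0$, say, the guess is always right when
$\alpha>1/2$. When $\alpha\le1/2$, it is right for all spaces and all stable
laws exactly when $M_n$ is at least of order
$$
(\log n)^4\quad(\alpha=1/2),\qquad
n^{\frac{1-2\alpha}{\alpha(5-2\alpha)}}\quad(\alpha<1/2).
$$

Several of our ideas have earlier sources. The one-dimensional part of Section
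\ref{sec:CLT} rests on the classical theory of triangular arrays \cite{GK}. The
small ball criterion for i.i.d.\ sums is Theorem 10.13 in \cite{LT}, and the
use of variance bounds for norms of sums goes back to Yurinskii and de Acosta
\cite{dA81}. Section \ref{sec:type} is a counterpart of the theorem of
Hoffmann-J{\o}rgensen and Pisier \cite{HP}. As in Example 2 of \cite{C}, it
mixes badly behaved bounded vectors into a one-dimensional heavy tailed one.
The integral $\int P(R>x)^{1/2}dx$ of Section \ref{sec:stable} comes from the
multiplier Central Limit Theorem, where Ledoux and Talagrand \cite{LT86} proved
it to be sharp. Related Gaussian limits have been obtained for trimmed sums
\cite{GP,KL}, and for linear processes with truncated innovations \cite{BM,P}.

\section{A Central Limit Theorem with an arbitrary overshoot}\label{sec:CLT}

Throughout, $(\vep_j)$ are independent random signs, independent of everything
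else, and a prime denotes an independent copy. Fix finite-dimensional subspaces
$\{0\}=F_0\subset F_1\subset\cdots$ with dense union, and let
$q_k(x)={\rm dist}(x,F_k)$. The letter $q$ stands for any seminorm bounded by
the norm. We use the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Contraction} \cite[Theorem 4.4]{LT}. If $|a_j|\le|b_j|$, then
$Eq(\sum\vep_ja_jx_j)\le Eq(\sum\vep_jb_jx_j)$.
\item[(F2)] \emph{Symmetrization} \cite[Section 6.1]{LT}. For independent
integrable $Y_j$ we have $Eq(\sum(Y_j-EY_j))\le2Eq(\sum\vep_jY_j)$. If the $Y_j$
are centered, then also $Eq(\sum\vep_jY_j)\le2Eq(\sum Y_j)$.
\item[(F3)] \emph{The Efron--Stein inequality.} For independent $Y_j$ and
$x\in\bbb$, $\Var q(x+\sum Y_j)\le2\sum Eq(Y_j)^2$.
\item[(F4)] \emph{Flat concentration} \cite{dA70}. If
$\lim_k\limsup_nEq_k(Z_n)=0$ and $(f(Z_n))$ is tight for each $f\in\bbb^*$,
then $(Z_n)$ is tight.
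\item[(F5)] \emph{Normal convergence criterion} \cite[Chapter 5]{GK}. Let
$Y_{n1},\dots,Y_{nn}$ be real and i.i.d., with $Y_{n1}\to0$ in probability.
Suppose that the suitably centered row sums converge to $N(0,v)$, $v\ge0$.
Then, for all $\tau>0$, we have $nP(|Y_{n1}|>\tau)\to0$ and
$n\Var(Y_{n1}\one(|Y_{n1}|\le\tau))\to v$.
\item[(F6)] \emph{The Paley--Zygmund inequality.} A binomial variable with mean
$\nu\ge1$ is at least $\nu/2$ with probability at least $1/8$.
\end{itemize}

\subsection{The general case: two conditions are necessary and sufficient}

Let $\rho_n$ be the norm of the truncated version of $H$, so that $X_{n1}$ has
the law of $\rho_n\Theta$. Define
$$
h_n(a)=na^{-2}E(\rho_n\wedge a)^2,\qquad a>0.
$$
This function decreases continuously from $nP(H\ne0)$ to $0$, and it is
strictly decreasing once it is below its initial value. So for large $n$ there
is a unique $A_n$ with $h_n(A_n)=1$. Since $h_n(a)\to\infty$ for each fixed
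$a$, we have $A_n\to\infty$. Put $\mu_n=nE[(\rho_n\wedge A_n)\Theta]$.

\begin{theorem}\label{t:main}
Assume \eqref{e:standing}, and let $R\ge0$ and $M_n\to\infty$ be arbitrary.
Then $S_n$ is asymptotically Gaussian if and only if, for every $\tau>0$,
\begin{gather}
\lim_{n\to\infty}nP(\rho_n>\tau A_n)=0,\label{e:J}\\
\liminf_{n\to\infty}\ \sup_{x\in\bbb}P(\|S_n-x\|<\tau A_n)>0.\label{e:SB}
\end{gather}
In that case every admissible scaling $D_n$ is asymptotic to a multiple of
$A_n$, and $A_n^{-1}(S_n-\mu_n)\Rightarrow\gamma$. Here $\gamma$ is centered
Gaussian with $\int f^2d\gamma=\int f^2d\sigma$ for $f\in\bbb^*$.

If $\bbb$ has type 2, in particular if $\bbb=\bbr^d$, then \eqref{e:J} implies
\eqref{e:SB}.
\end{theorem}

The proof uses two lemmas. The first does the work usually done by regular
variation.

\begin{lemma}\label{l:mom}
Let $d_n\to\infty$ and $v_n=E(\rho_n\wedge d_n)^2$. For every bounded continuous
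function $g$ on the unit sphere,
$$
v_n^{-1}E\bigl[g(\Theta)(\rho_n\wedge d_n)^2\bigr]\to\int g\,d\sigma,
\qquad v_n^{-1/2}E(\rho_n\wedge d_n)\to0.
$$
\end{lemma}

\begin{proof}
For $x<M_n$ the event $\{\rho_n>x\}$ equals $\{\|H\|>x\}$. For $x\ge M_n$ it
equals $\{\|H\|>M_n,\ R>x-M_n\}$. Hence
\begin{equation}\label{e:angle}
P(\Theta\in\cdot,\ \rho_n>x)=\sigma_{x\wedge M_n}(\cdot)\,P(\rho_n>x),
\qquad x>0.
\end{equation}
The first ratio is therefore the average of $\int g\,d\sigma_{x\wedge M_n}$
with respect to the probability measure $v_n^{-1}2xP(\rho_n>x)\,dx$ on
$(0,d_n)$. This measure gives mass at most $K^2/v_n$ to $(0,K)$, and
$v_n\ge E(\|H\|\wedge M_n\wedge d_n)^2\to\infty$. The first claim follows. For
the second, note that for $K<M_n$,
$E(\rho_n\wedge d_n)\le K+v_n^{1/2}P(\|H\|>K)^{1/2}$.
\end{proof}

Let $\zeta_{nj}=A_n^{-1}(\|X_{nj}\|\wedge A_n)\Theta_j$ and
$Z_n=\sum_j(\zeta_{nj}-E\zeta_{nj})$. Since $nE\|\zeta_{n1}\|^2=1$, Lemma
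\ref{l:mom} gives
\begin{equation}\label{e:zeta}
\sqrt n\,\|E\zeta_{n1}\|\to0,\quad n\Var f(\zeta_{n1})\to\int f^2d\sigma,\quad
nEq_k(\zeta_{n1})^2\to\theta_k:=\int q_k^2\,d\sigma.
\end{equation}
By dominated convergence, $\theta_k\to0$.

\begin{lemma}\label{l:tight}
Assume \eqref{e:J}, and let $e_k=\limsup_nEq_k(\sum_j\vep_j\zeta_{nj})$. The
following are equivalent: {\rm(a)} condition \eqref{e:SB}; {\rm(b)} $e_k\to0$;
{\rm(c)} $A_n^{-1}(S_n-\mu_n)\Rightarrow\gamma$. Each of them implies
$e_0<\infty$.
\end{lemma}

\begin{proof}
By \eqref{e:J}, $Z_n=A_n^{-1}(S_n-\mu_n)$ with probability tending to one.

Assume (a) and fix $\tau>0$. Then $c:=\liminf_nP(\|Z_n-Z_n'\|<2\tau)>0$. The
variable $\xi=q_k(Z_n-Z_n')$ satisfies
$$
(E\xi-2\tau)_+^2\,P(\xi<2\tau)\le\Var\xi\le4nEq_k(\zeta_{n1})^2,
$$
by Chebyshev's inequality and (F3). By Jensen's inequality,
$Eq_k(\sum\vep_j\zeta_{nj})\le E\xi+\sqrt n\|E\zeta_{n1}\|$. Thus
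$e_k\le2\tau+2(\theta_k/c)^{1/2}$. In particular $e_0<\infty$. Letting
$k\to\infty$ and then $\tau\to0$ proves (b).

Assume (b). We have
$nE[\|\zeta_{n1}\|^2\one(\|\zeta_{n1}\|>\tau)]\le nP(\rho_n>\tau A_n)\to0$. By
\eqref{e:zeta} and Lindeberg's theorem,
$f(Z_n)\Rightarrow N(0,\int f^2d\sigma)$ for each $f\in\bbb^*$. By (F2) and (F4),
$(Z_n)$ is tight. This proves (c), including the existence of $\gamma$.

Finally, (c) implies (a), because a centered Gaussian law on a separable space
charges every ball around the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Sufficiency is contained in Lemma \ref{l:tight}. If $\bbb$ has type 2, so do
its quotients $\bbb/F_k$, with the same constant. Then $e_k^2\le C\theta_k\to0$,
so \eqref{e:SB} follows from \eqref{e:J}.

For necessity, let $D_n^{-1}(S_n-a_n)\Rightarrow G$, where $G$ is Gaussian and
not constant. Choose $g\in\bbb^*$ and $\delta>0$ with $\sigma(|g|>\delta)>0$.
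Then $\sigma_t(|g|>\delta)\ge c>0$ for large $t$. In particular $g(H)$ is not
constant, so $|Ee^{itg(H)}|<1$ for all small $t\ne0$. Since $X_{n1}\to H_1$
a.s., the characteristic function of $g(S_n-S_n')$ tends to zero at all such
$t$. No subsequence of $g(S_n-S_n')$ is then tight, which forces
$D_n\to\infty$. Now \eqref{e:angle} and (F5) give, for every $\tau>0$ and large
$n$,
\begin{equation}\label{e:JD}
nP(\rho_n>\tau D_n)\le c^{-1}nP\bigl(|g(X_{n1})|>\delta\tau D_n\bigr)\to0.
\end{equation}

We may therefore replace $\|X_{nj}\|$ by $\|X_{nj}\|\wedge D_n$ without changing
the limit. Applying (F5) and Lemma \ref{l:mom} to the resulting bounded
summands, we get
$$
h_n(D_n)\Bigl(\int f^2d\sigma+o(1)\Bigr)\to\Var f(G),\qquad f\in\bbb^*.
$$
Taking $f=g$ shows that $h_n(D_n)$ has a finite limit $w$, and $w>0$ because
$G$ is not constant. By \eqref{e:JD}, $h_n(tD_n)\to w/t^2$ for every $t>0$.
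Hence $A_n\sim\sqrt w\,D_n$, and \eqref{e:JD} becomes \eqref{e:J}. Condition
\eqref{e:SB} holds because the law of $G$ charges every ball around $EG$.
\end{proof}

\subsection{Power tails: the overshoot may be heavy}

We now specialize to the setting of \cite{CS} and \cite{C}. Put
$W_n=B_n^{-1}\sum_j\vep_jX_{nj}$.

\begin{cor}\label{c:power}
Let $H$ have power tails.

{\rm(i)} Condition \eqref{e:J} holds if and only if the truncation is hard and
$\lambda_nP(R>\tau A_n)\to0$ for all $\tau>0$.

{\rm(ii)} Let $\bbb$ have type 2 and let the truncation be hard. Then
$B_n^{-1}(S_n-a_n)\Rightarrow\eta$ for some $(a_n)$ if and only if
\begin{equation}\label{e:RB}
E(R\wedge B_n)^2=o(M_n^2).
\end{equation}

{\rm(iii)} Let $\bbb$ have type 2. Then $S_n$ is asymptotically Gaussian for
every hard truncation sequence if and only if
\begin{equation}\label{e:DA}
x^2P(R>x)=o\bigl(E(R\wedge x)^2\bigr),\qquad x\to\infty,
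\end{equation}
that is, $R$ is constant or in the domain of attraction of the normal law.

{\rm(iv)} Let $\bbb$ be arbitrary, $ER^2<\infty$, and the truncation hard. Then
asymptotic Gaussianity, the convergence \eqref{e:CS}, the small ball condition
\eqref{e:SB}, and
\begin{equation}\label{e:T}
\lim_{k\to\infty}\limsup_{n\to\infty}Eq_k(W_n)=0
\end{equation}
are all equivalent. They imply $\limsup_nE\|W_n\|<\infty$.
\end{cor}

\begin{proof}
By Karamata's theorem,
$E(\|H\|\wedge x)^2\sim\frac2{2-\alpha}x^2P(\|H\|>x)$.

(i) If $\lambda_n\ge1$, then $h_n(B_n)\ge1$, so $A_n\ge B_n$. Under hard
truncation, therefore, $M_n=o(A_n)$ and
$nP(\rho_n>\tau A_n)=\lambda_nP(R>\tau A_n-M_n)$ for large $n$. It remains to
show that \eqref{e:J} forces hard truncation. For $\tau<1$, \eqref{e:J} gives
$nA_n^{-2}E(\rho_n\wedge\tau A_n)^2\to1$. By Karamata's estimate, this quantity
is at most $C\tau^2nP(\rho_n>\tau A_n)=o(1)$ if $\tau A_n<M_n$, and at most
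$C\tau^2\lambda_n$ otherwise. Thus $\liminf_n\lambda_n\ge1/(C\tau^2)$ for every
$\tau<1$.

(ii) For $a\ge M_n$, with $r=R\wedge(a-M_n)$,
\begin{equation}\label{e:h}
a^2h_n(a)=\Bigl(\frac2{2-\alpha}+o(1)\Bigr)B_n^2+\lambda_n(2M_nEr+Er^2).
\end{equation}
When $a$ is of the order of $B_n$, the last term is $o(B_n^2)$ if and only if
\eqref{e:RB} holds. So \eqref{e:RB} is equivalent to
$A_n^2\sim\frac2{2-\alpha}B_n^2$. By Theorem \ref{t:main}, this relation is
necessary for the stated convergence. It is sufficient as well, since for
$\tau\le1$,
$$
\lambda_nP(R>\tau B_n)\le\tau^{-2}M_n^{-2}E(R\wedge B_n)^2\to0,
$$
which gives \eqref{e:J}.

(iii) Write $U(x)=E(R\wedge x)^2$, and note that $\lambda_nU(A_n)\le A_n^2$.
Under \eqref{e:DA}, then,
$\lambda_nP(R>\tau A_n)=o(\lambda_nU(A_n)/A_n^2)\to0$, and (i) applies.

If \eqref{e:DA} fails, then $x^2P(R>x)\ge cU(x)>0$ on an unbounded set of $x$.
Moreover $U(x)\to\infty$ and $x^2/U(x)\to\infty$. Let $p_k=P(\|H\|>k)$. Choose
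$x_k$ in this set so large that $p_kU(x_k)\ge k^2$, and that
$n_k=\lfloor x_k^2/(4p_kU(x_k))\rfloor$ exceeds both $n_{k-1}$ and $k/p_k$.
Put $M_n=k$ for $n_k\le n<n_{k+1}$. This truncation is hard. For $n=n_k$,
$$
E(\rho_n\wedge x_k)^2\le2k^2+2p_kU(x_k)\le4p_kU(x_k),
$$
so $A_n\le x_k$. Hence $\lambda_nP(R>A_n)\ge c/8$, and \eqref{e:J} fails.

(iv) Here \eqref{e:RB} holds. The computations in (ii), which did not use the
type, give \eqref{e:J} and $A_n^2\sim\frac2{2-\alpha}B_n^2$. Furthermore,
$$
E\sum_j\|X_{nj}-A_n\zeta_{nj}\|=\lambda_nE(R+M_n-A_n)_+
\le\frac{\lambda_nER^2}{A_n-M_n}=o(B_n).
$$
Now apply Theorem \ref{t:main} and Lemma \ref{l:tight}.
\end{proof}

For example, if $P(R>x)\sim x^{-\beta}$ with $0<\beta<2$, then \eqref{e:RB}
reads $\lambda_n=o(M_n^{2\beta/(2-\beta)})$. The Gaussian limit of \cite{CS} can
thus survive, with a truncated centering, even when $R$ has no mean.

\section{Spaces without type 2: hard truncation is not enough}\label{sec:type}

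One might hope to dispense with type 2 when $\lambda_n$ grows very slowly, or
when $\sigma$ is very simple. The next theorem rules out both.

\begin{theorem}\label{t:type}
Fix $0<\alpha<2$, an overshoot with $ER^2<\infty$, and a sequence
$M_n\to\infty$ with $nM_n^{-\alpha}\to\infty$. If $\bbb$ does not have type 2,
there is a symmetric vector $H$ in $\bbb$ with the following properties:
\begin{itemize}
\item[(a)] $P(\|H\|>x)=x^{-\alpha}$ for $x\ge1$;
\item[(b)] $n^{-1/\alpha}\sum_{j\le n}H_j$ converges weakly to an
$\alpha$-stable law on a line;
\item[(c)] $S_n$ is not asymptotically Gaussian.
\end{itemize}
\end{theorem}

\begin{proof}
For a finite-dimensional subspace $L$, let $t(L)$ be the least constant such
that $E\|\sum g_ix_i\|\le t(L)(\sum\|x_i\|^2)^{1/2}$ for all finite families in
$L$, the $g_i$ being i.i.d.\ standard normal. These constants are unbounded,
because $\bbb$ does not have type 2. Choose $L_k$ with $t_k=t(L_k)\ge k2^k$, and
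nonzero $x_i\in L_k$ with $\sum\|x_i\|^2=1$ and $E\|\sum g_ix_i\|\ge t_k/2$. Let
$V_k$ take each of the values $\pm x_i/\|x_i\|$ with probability
$\|x_i\|^2/2$. It has the same covariance as $\sum g_ix_i$. For i.i.d.\ copies
$V_{ki}$ we obtain
\begin{equation}\label{e:V}
\tfrac14t_k\sqrt m\le E\Bigl\|\sum_{i\le m}V_{ki}\Bigr\|\le2t_k\sqrt m .
\end{equation}
The upper bound holds for all $m$, by comparing random signs with Gaussian
variables. The lower bound holds for $m\ge m_0(k)$, by the finite-dimensional
Central Limit Theorem.

Let $\delta_k=(k/t_k)^2\le4^{-k}$. Choose $n_k\uparrow\infty$ so that the numbers
$y_k=M_{n_k}$ satisfy $y_1\ge1$, $y_{k+1}>2y_k$, and
$$
\nu_k:=n_k\delta_k(1-2^{-\alpha})y_k^{-\alpha}\ge2m_0(k).
$$
Let $\rho$ satisfy $P(\rho>x)=x^{-\alpha}$, $x\ge1$. Let $G_k$ be the event that
$y_k<\rho\le2y_k$ and an independent coin with success probability $\delta_k$
succeeds. These events are disjoint. Fix a unit vector $e$ and a random sign
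$\vep$. With $\rho$, $\vep$, the coins and the $V_k$ independent, define
$$
H=\rho\vep e+\sum_kH^{(k)},\qquad H^{(k)}=\one_{G_k}\,\rho\,(V_k-\vep e).
$$
Then $\|H\|=\rho$, which gives (a), and \eqref{e:standing} holds with $\sigma$
uniform on $\{\pm e\}$.

For (b), it suffices to show that $\sum_k\Delta_k(n)\to0$, where
$$
\Delta_k(n)=E\Bigl[1\wedge n^{-1/\alpha}\Bigl\|\sum_{j\le n}H_j^{(k)}\Bigr\|\Bigr].
$$
Put $u=ny_k^{-\alpha}$ and $\beta=1/\alpha-1/2>0$. The expected number of
nonzero summands is at most $\delta_ku$. By (F1) and \eqref{e:V}, the expected
norm of their sum is at most $2y_k(2t_k+1)\sqrt{\delta_ku}$. Therefore
$$
\Delta_k(n)\le\min(\delta_ku,\ 6ku^{-\beta})\le\delta_k^{1/2}+6k\delta_k^{\beta/2},
$$
where the last step separates the cases $u\le\delta_k^{-1/2}$ and
$u>\delta_k^{-1/2}$. The middle expression tends to zero with $n$, and the last
is summable in $k$. Dominated convergence proves (b).

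For (c), take $n=n_k$. On $G_k$ we have $\Theta=V_k$ and $\rho_n\ge y_k$. The
number of observations for which $G_k$ occurs is binomial with mean $\nu_k$. By
(F1), (F6) and \eqref{e:V},
$$
E\|W_n\|\ge B_n^{-1}\,y_k\cdot\tfrac18\cdot\tfrac14t_k\sqrt{\nu_k/2}=c(\alpha)\,k .
$$
Now (c) follows from Corollary \ref{c:power}(iv).
\end{proof}

The vector $\rho\vep e$ has the same radial law and the same $\sigma$ as $H$,
and it does satisfy \eqref{e:CS}. Outside type 2, then, no criterion involving
only the law of $\|H\|$, $\sigma$, $R$ and $(M_n)$ can replace \eqref{e:SB}.

\section{Stable vectors: when does the spectral measure decide?}
\label{sec:stable}

A stable law is determined by its spectral measure up to shift and scale, so
here an explicit criterion is possible. Let $s_1,s_2,\dots$ be i.i.d.\ with law
$\sigma$. We write $\sigma\in{\rm CLT}$ if $m^{-1/2}\sum_{i\le m}(s_i-Es_1)$
converges weakly in $\bbb$. Define
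$$
\ell_n=\int_0^{\sqrt n}P(R>x)^{1/2}dx,\qquad
m_n=\begin{cases}
\ell_n,&1/2<\alpha<2,\\
(\log n)^4,&\alpha=1/2,\\
n^{\frac{1-2\alpha}{\alpha(5-2\alpha)}},&0<\alpha<1/2.
\end{cases}
$$
If $ER^2<\infty$, the Cauchy--Schwarz inequality gives
$\ell_n=O(\sqrt{\log n})$. If $R$ has a moment of order greater than 2, then
$\ell_n$ is bounded.

\begin{theorem}\label{t:stable}
Let $0<\alpha<2$, $ER^2<\infty$, $M_n\to\infty$ and $nM_n^{-\alpha}\to\infty$.
In {\rm(i)} and {\rm(ii)}, let $H$ be a nonconstant $\alpha$-stable vector in
$\bbb$ with normalized spectral measure $\sigma$.

{\rm(i)} If $\sigma\in{\rm CLT}$ and $m_n=O(M_n)$, then \eqref{e:CS} holds.

{\rm(ii)} If $(M_n)$ is nondecreasing and $S_n$ is asymptotically Gaussian, then
$\sigma\in{\rm CLT}$.

{\rm(iii)} If $\limsup_nm_n/M_n=\infty$, there is a symmetric $\alpha$-stable
vector $H$ in $c_0$ with $\sigma\in{\rm CLT}$ for which $S_n$ is not
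asymptotically Gaussian.
\end{theorem}

The transition at $\alpha=1/2$ has a concrete cause. Two jumps of $H$ far above
the truncation level can nearly cancel. Truncation then fails to scale them
down, and a small component of their direction is magnified.

We begin with the L\'evy--Khinchine decomposition; see \cite[Chapter 3,
Sections 4 and 6]{AG}. Multiplying $H$, $R$ and $M_n$ by a constant, we may
assume that the L\'evy measure of $H$ is
$\Lambda(dr,ds)=\alpha r^{-\alpha-1}dr\,\sigma(ds)$. Then
$P(\|H\|>x)\sim x^{-\alpha}$. For $M\ge1$ and $p=M^{-\alpha}$, we may write
\begin{equation}\label{e:LI}
H=Y+M\sum_{i=1}^Nu_is_i.
\end{equation}
Here $N$ is Poisson with mean $p$, $P(u_i>x)=x^{-\alpha}$ for $x\ge1$, and $Y$,
$N$ and all the $u_i$ and $s_i$ are independent. The vector $Y$ is the weak
limit of $b_M+Y^\delta-EY^\delta$ as $\delta\downarrow0$, where $Y^\delta$ is
compound Poisson with L\'evy measure $\Lambda$ restricted to $\delta<r\le M$.
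The shift is $b_M=b+\int_{1<r\le M}rs\,d\Lambda$ for a fixed $b\in\bbb$. Thus
$\|b_M\|=o(M\sqrt p)$, and $b_M=0$ if $H$ is symmetric. Since $H=Y$ on
$\{N=0\}$,
\begin{equation}\label{e:Ytail}
P(\|Y\|>x)\le e^pP(\|H\|>x)\le Cx^{-\alpha},\qquad x>0.
\end{equation}
When $M=M_n$, we have $B_n\sim M\sqrt{np}$. An additional index $j$ refers to
the decomposition of $H_j$.

\subsection{Above the threshold: the spectral measure decides}

Put $\kappa(q)=\sup_mm^{-1/2}Eq(\sum_{i\le m}\vep_is_i)$. Then
\begin{equation}\label{e:kappa}
\sigma\in{\rm CLT}\quad\text{implies}\quad\kappa(q_k)\to0.
\end{equation}
Indeed, the vectors $m^{-1/2}\sum_{i\le m}(s_i-Es_1)$ are tight, and their norms
have bounded variances by (F3), so they are bounded in $L^2$. Since $q_k\to0$
uniformly on compact sets, their expected $q_k$-seminorms tend to zero
uniformly in $m$. Now use (F2) and $q_k(Es_1)\to0$.

The next lemma is a form of the multiplier inequality (see \cite{LT86} and
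\cite[Chapter 10]{LT}) in which the multiplier may depend on the vector.

\begin{lemma}\label{l:mult}
Let $(\xi_j,s_j)$ be i.i.d.\ pairs with $\xi_j\ge0$ and $s_j$ of law $\sigma$.
If $P(\xi_1>w\mid s_1)\le Q(w)$ a.s.\ for each $w>0$, then
\begin{equation}\label{e:mult}
Eq\Bigl(\sum_{j\le n}\vep_j\xi_js_j\Bigr)\le\kappa(q)\sqrt n\int_0^\infty
Q(w)^{1/2}dw.
\end{equation}
Also, with $C$ depending only on $\alpha$,
\begin{equation}\label{e:small}
Eq\Bigl(\sum_{j\le n}\vep_jY_j\Bigr)\le\sqrt n\,\|b_M\|+C\kappa(q)M\sqrt{np}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi_j=\int_0^\infty\one(\xi_j>w)\,dw$ and fix $w$. Given $(s_j)$, the
indicators $\one(\xi_j>w)$ are independent, with means at most $Q(w)$. They can
therefore be realized below i.i.d.\ Bernoulli variables with mean
$Q(w)\wedge1$ that are independent of $(s_j)$. By (F1) and Jensen's inequality,
the level $w$ contributes at most $\kappa(q)\sqrt{nQ(w)}$. This proves
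\eqref{e:mult}.

By (F2) and Jensen's inequality,
$$
Eq\Bigl(\sum_j\vep_j(Y_j^\delta-EY_j^\delta)\Bigr)
\le2Eq\Bigl(\sum_j(Y_j^\delta-Y_j^{\delta\,\prime})\Bigr)
=2Eq\Bigl(\sum_i\vep_ir_is_i\Bigr).
$$
Here the $r_i$ are the points of a Poisson process on $(\delta,M]$ with
intensity $2n\alpha r^{-\alpha-1}dr$, independent of $(s_i)$. Writing
$r_i=\int_0^M\one(r_i>x)\,dx$ bounds the right side by
$2\kappa(q)\int_0^M(2nx^{-\alpha})^{1/2}dx=C\kappa(q)M\sqrt{np}$. Fatou's lemma
as $\delta\downarrow0$ gives \eqref{e:small}.
\end{proof}

Let $\phi=\min(1,M/\|H\|)$, and let $X^0=\phi H$ be the truncation of $H$
without overshoot. By \eqref{e:LI},
$$
X^0=\phi Y+M\sum_{i=1}^N\xi_is_i,\qquad \xi_i=\frac{u_i}{\max(1,\|H\|/M)}.
$$
A large value of $\xi_i$ requires a cancellation. The key estimate bounds the
probability of this uniformly in the direction of the jump.

\begin{lemma}\label{l:cancel}
There is a constant $C$ such that, for all $M\ge1$, $m\ge1$ and $w\ge2$,
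$$
P(N=m,\ \xi_1>w\mid s_1)\le C\,\frac{m^3}{m!}\,p^2w^{-1-2\alpha}\quad\text{a.s.}
$$
\end{lemma}

\begin{proof}
Condition on $N=m$, and let $z=\|Y/M+\sum_{i=2}^mu_is_i\|$. This variable is
independent of $(u_1,s_1)$. If $\xi_1>w$, then $u_1>w$ and
$|u_1-z|\le\|H\|/M<u_1/w$. Hence
$$
z>w/2\qquad\text{and}\qquad\frac z{1+1/w}<u_1<\frac z{1-1/w}.
$$
Given $s_1$ and $z>w/2$, the second event has probability at most
$$
z^{-\alpha}\bigl[(1+1/w)^\alpha-(1-1/w)^\alpha\bigr]\le Cw^{-1-\alpha}.
$$
By \eqref{e:Ytail} and a union bound,
$$
P(z>w/2)\le P(\|Y\|>Mw/4)+(m-1)(4m/w)^\alpha\le C(p+m-1)m^2w^{-\alpha}.
$$
It remains to note that $P(N=m)(p+m-1)\le p^2m/m!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}(i)]
Fix $T\in[2,\infty]$ and put $I(T)=\int_1^Tw^{-1/2-\alpha}dw$. Call an
observation \emph{bad} if $\xi_i>T$ for some $i\le N$. By Lemma \ref{l:cancel}
and the exchangeability of the jumps, this has probability at most
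$Cp^2T^{-1-2\alpha}$. Since $\|X^0\|\le M$, the bad observations contribute at
most $CMnp^2T^{-1-2\alpha}$ to $Eq(\sum_{j\le n}\vep_jX_j^0)$.

For the other observations, the terms $\phi_jY_j$ are controlled by (F1) and
\eqref{e:small}. We split the jump terms according to the value $m$ of $N_j$
and the index $i\le m$. By (F1) and exchangeability, they contribute at most
$$
M\sum_{m\ge1}m\,Eq\Bigl(\sum_{j\le n}\vep_j\one(N_j=m)(\xi_{j1}\wedge T)s_{j1}\Bigr).
$$
Apply \eqref{e:mult} with $Q(w)=p/m!$ for $w<2$, with the bound of Lemma
\ref{l:cancel} for $2\le w<T$, and with $Q(w)=0$ for $w\ge T$. The series in $m$
converges. We find that, for every $n$, $Eq(\sum_{j\le n}\vep_jX_j^0)$ is at
most
$$
\Phi(n):=\sqrt n\,\|b_M\|+C\kappa(q)M\sqrt{np}\,\bigl(1+\sqrt p\,I(T)\bigr)
+CMnp^2T^{-1-2\alpha}.
$$

Next we add the overshoot. With $M=M_n$,
$$
X_{nj}=X_j^0+M^{-1}R_j\one(\|H_j\|>M)X_j^0 .
$$
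Write $R_j=\int_0^{\sqrt n}\one(R_j>x)\,dx+(R_j-\sqrt n)_+$. The last part
contributes at most $\lambda_nER^2/\sqrt n=o(B_n)$ to the expected norm of the
sum. As $\Phi(n)$ has the form $a\sqrt n+bn$ with $a,b\ge0$, conditioning on
$(R_j)$ gives
$$
Eq\Bigl(\sum_{j\le n}\vep_j\one(R_j>x)X_j^0\Bigr)\le P(R>x)^{1/2}\,\Phi(n).
$$
By (F1), therefore,
$B_nEq(W_n)\le(1+\ell_n/M)\Phi(n)+o(B_n)$. In all three cases
$\ell_n=O(m_n)=O(M_n)$, so
\begin{equation}\label{e:final}
Eq_k(W_n)\le C\kappa(q_k)\bigl(1+\sqrt p\,I(T)\bigr)
+C\sqrt n\,p^{3/2}T^{-1-2\alpha}+o(1).
\end{equation}
We verify \eqref{e:T}, using \eqref{e:kappa}, in three cases.

{\bf Case 1 ($\alpha>1/2$).} Take $T=\infty$. Then $I(T)<\infty$ and the second
term in \eqref{e:final} vanishes.

{\bf Case 2 ($\alpha=1/2$).} Take $T=n$. Then $\sqrt p\,I(T)=(m_n/M_n)^{1/4}$ is
bounded, and the second term tends to zero.

{\bf Case 3 ($\alpha<1/2$).} Take $T=Kp^{-1/(1-2\alpha)}$ with $K\ge2$. Then
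$\sqrt p\,I(T)\le CK^{1/2-\alpha}$, and the second term equals
$$
CK^{-1-2\alpha}\bigl(np^{(5-2\alpha)/(1-2\alpha)}\bigr)^{1/2}.
$$
The expression in parentheses is a positive power of $m_n/M_n$, hence bounded.
Let $n$, then $k$, then $K$ tend to infinity.

In each case Corollary \ref{c:power}(iv) gives \eqref{e:CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}(ii)]
Let $M=M_n$ and $G=\{N=1,\ u_1\le2,\ \|Y\|\le M\}$. This event is independent
of $s_1$, and $nP(G)\sim2c\lambda_n$ with $c=(1-2^{-\alpha})/2$. On $G$ we have
$\|H\|\le3M$, so $\rho_n\ge\|H\|/3$. By (F1),
$$
Eq_k\Bigl(\sum_j\vep_j\one_{G_j}(Y_j+Mu_{j1}s_{j1})\Bigr)\le3B_nEq_k(W_n).
$$
The same bound holds with $s_{j1}'$ in place of $s_{j1}$. Subtract the two sums
and use (F1) to remove the factors $u_{j1}\ge1$. This gives
$$
Ea_k\Bigl(\sum_j\one_{G_j}\Bigr)\le6\sqrt{\lambda_n}\,Eq_k(W_n),\qquad
a_k(m):=Eq_k\Bigl(\sum_{i\le m}(s_i-s_i')\Bigr).
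$$
The function $a_k$ is nondecreasing, and $\sum_j\one_{G_j}\ge c\lambda_n$ with
probability tending to one. Since $(M_n)$ is nondecreasing,
$\lambda_{n+1}\le2\lambda_n$. So for large $m$, the first $n$ with
$c\lambda_n\ge m$ satisfies $c\lambda_n\le2m$. Consequently
$$
\limsup_mm^{-1/2}a_k(m)\le C\limsup_nEq_k(W_n),
$$
and the right side tends to zero by \eqref{e:T}. Finally,
$Eq_k(\sum_{i\le m}(s_i-Es_1))\le a_k(m)$ by Jensen's inequality. The
one-dimensional Central Limit Theorem and (F4) show that $\sigma\in{\rm CLT}$.
\end{proof}

\subsection{Below the threshold: a counterexample always exists}

We need vectors for which \eqref{e:mult} is essentially an equality. For
$K\ge1$ and $n\ge1$, let $L(K,n)$ be $\bbr^d$, $d=n^2$, with the Lorentz norm
$$
\|x\|=\sum_{i=1}^d\min(1,K/\sqrt i)\,x_i^*,
$$
where $(x_i^*)$ is the decreasing rearrangement of $(|x_i|)$. Let $V$ be uniform
on the $2d$ signed coordinate vectors. Note that $\|V\|=1$.

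\begin{lemma}\label{l:lorentz}
Let $V_j$ be i.i.d.\ copies of $V$, and let $\xi_j\ge0$ be i.i.d.\ and
independent of them. With absolute constants $C,c>0$,
\begin{gather}
E\Bigl\|\sum_{j\le m}V_j\Bigr\|\le CK\sqrt m\quad\text{for all }m,\label{e:up}\\
E\Bigl\|\sum_{j\le n}\xi_jV_j\Bigr\|\ge cK\int_{\{w>0:\ nP(\xi_1>w)\ge K^2\}}
\bigl(nP(\xi_1>w)\bigr)^{1/2}dw.\label{e:low}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|x\|=\int_0^\infty\Psi(\#\{i:|x_i|>w\})\,dw$, where
$\Psi(r)=\sum_{i\le r}\min(1,K/\sqrt i)$ satisfies
$\min(r,K\sqrt r)\le\Psi(r)\le2K\sqrt r$.

Let $y$ be one coordinate of $\sum_{j\le m}V_j$, and put $v=m/d$. Then
$P(y\ne0)\le v$ and $Ey^4\le v+3v^2$. Thus $P(|y|>w)$ is at most
$v\min(1,4w^{-4})$ if $v\le1$, and at most $\min(1,4v^2w^{-4})$ if $v>1$. In
either case Jensen's inequality gives
$$
E\Bigl\|\sum_{j\le m}V_j\Bigr\|\le2K\int_0^\infty\bigl(dP(|y|>w)\bigr)^{1/2}dw
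\le CK\sqrt{dv}=CK\sqrt m.
$$

With probability at least $1/2$, the vectors $V_1,\dots,V_n$ occupy distinct
coordinates. On that event the norm in \eqref{e:low} equals
$\int_0^\infty\Psi(\#\{j:\xi_j>w\})\,dw$. If $\nu=nP(\xi_1>w)\ge K^2$, then by
(F6) the integrand has mean at least $K\sqrt\nu/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}(iii)]
We will choose $n_k\uparrow\infty$ and $K_k\ge1$ below. Let $\bbb$ be the
$c_0$-sum of a line $\bbr e$, $\|e\|=1$, and the spaces $L(K_k,n_k)$, $k\ge1$.
Each of their norms is a maximum of finitely many linear functionals, so $\bbb$
is isometric to a subspace of $c_0$. Let $V^{(k)}$ be the vector of Lemma
\ref{l:lorentz} in the $k$th space. Let $\sigma$ be the law of a vector that is
\begin{itemize}
\item of \emph{kind} $0$, equal to $\vep e$, with probability $\pi_0=1/2$;
\item of \emph{kind} $k\ge1$, equal to $\vep e+V^{(k)}/K_k$, with probability
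$\pi_k=2^{-k-1}$.
\end{itemize}
The sign $\vep$, the kind and the $V^{(k)}$ are independent. This is a symmetric
law on the unit sphere.

Take $F_k$ to be the span of $e$ and the first $k$ spaces. By \eqref{e:up},
$\kappa(q_k)\le C\sum_{l>k}\sqrt{\pi_l}$ for $k\ge1$, so $\sigma\in{\rm CLT}$ by
(F4). Likewise, $\kappa(\|\cdot\|)$ is bounded by an absolute constant. The
computation proving \eqref{e:small} gives
$E\|Y^\delta-Y^{\delta'}\|\le C\int_0^\delta x^{-\alpha/2}dx$ for
$\delta'<\delta$. So $Y^\delta$ converges in $L^1$, and \eqref{e:LI} defines a
symmetric $\alpha$-stable vector $H$ with spectral measure $\sigma$. By
\eqref{e:small}, $E\|Y\|\le CM\sqrt p$. Hence
\begin{equation}\label{e:half}
P(\|Y\|\le M)\ge1/2\quad\text{for }M\ge M_0(\alpha),
\end{equation}
whatever the choice of the $n_k$ and $K_k$.

Fix a subsequence along which $m_n/M_n\to\infty$. For each $k$ we will find
arbitrarily large $n=n_k$ in this subsequence, and $K=K_k$, such that
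\begin{equation}\label{e:goal}
E\Bigl\|\sum_{j\le n}\vep_jX_{nj}\Bigr\|\ge kM\sqrt{np},\qquad M=M_n,
\end{equation}
regardless of the parameters chosen for the other kinds. Then
$E\|W_{n_k}\|\to\infty$, and Corollary \ref{c:power}(iv) finishes the proof.
Below, $c_1$ and $c$ are positive constants depending only on $\alpha$.

{\bf Case 1 ($\alpha\le1/2$).} Let $G$ be the event that all of the following
hold:
\begin{itemize}
\item $N=2$ and $\|Y\|\le M$;
\item $s_1$ is of kind $k$, $s_2$ is of kind $0$, and their signs $\vep$ are
opposite;
\item $u_1\le K$ and $u_1\le u_2\le u_1+1$.
\end{itemize}
On $G$,
$$
H=Y\pm M(u_1-u_2)e+Mu_1V^{(k)}/K,
$$
so $\|H\|\le2M$ and $\rho_n\ge\|H\|/2$. Put $\xi=u_1\one_G$. The vector
$V^{(k)}$ in $s_1$ is symmetric and independent of all the other ingredients.
Using (F1) and then this symmetry,
$$
E\Bigl\|\sum_j\vep_jX_{nj}\Bigr\|\ge\frac12E\Bigl\|\sum_j\vep_j\one_{G_j}H_j\Bigr\|
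\ge\frac M{2K}E\Bigl\|\sum_j\xi_jV_j^{(k)}\Bigr\|.
$$
Integrating over $u_1\in(w,2w]$ and using \eqref{e:half}, we get
$$
P(\xi>w)\ge c_1\pi_kp^2w^{-1-2\alpha},\qquad1\le w\le K/2.
$$
Choose $K=(c_1\pi_knp^2)^{1/(3+2\alpha)}$; we check below that $K\to\infty$.
Then $nP(\xi>w)\ge K^2$ on $[1,K/2]$, and \eqref{e:low} yields
$$
E\Bigl\|\sum_j\vep_jX_{nj}\Bigr\|\ge c\sqrt{\pi_k}\,M\sqrt{np}\cdot\sqrt p\,I(K/2).
$$
It remains to see that $\sqrt p\,I(K/2)\to\infty$ along the subsequence, for
fixed $k$. If $\alpha<1/2$, then
$$
pK^{1-2\alpha}=\bigl(c_1\pi_k\,np^{(5-2\alpha)/(1-2\alpha)}\bigr)^{(1-2\alpha)/(3+2\alpha)}
\to\infty.
$$
So $K\to\infty$, and $\sqrt p\,I(K/2)$ is of the order of
$(pK^{1-2\alpha})^{1/2}$. If $\alpha=1/2$, then eventually $p\ge(\log n)^{-2}$.
So $\log K\sim\frac14\log n$, and
$\sqrt p\,I(K/2)\sim\frac14(m_n/M_n)^{1/4}\to\infty$. This proves
\eqref{e:goal}.

{\bf Case 2 ($\alpha>1/2$).} Take $K=1$. Let $G$ be the event that $N=1$, $s_1$
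is of kind $k$, $2<u_1\le3$ and $\|Y\|\le M$. On $G$ we have $M<\|H\|\le4M$, so
$\rho_n\ge R\|H\|/(4M)$. With $\xi=R\one_G$, contraction and symmetry give, as
before,
$$
E\Bigl\|\sum_j\vep_jX_{nj}\Bigr\|\ge\frac12E\Bigl\|\sum_j\xi_jV_j^{(k)}\Bigr\|.
$$
By \eqref{e:half}, $nP(\xi>w)\ge\nu P(R>w)$, where $\nu=c_1\pi_knp\to\infty$
and $\nu\le n$. The set of $w$ with $\nu P(R>w)<1$ contributes to $\ell_n$ at
most
$$
\int_0^{\sqrt\nu}\nu^{-1/2}dw+\int_{\sqrt\nu}^{\sqrt n}\frac{(ER^2)^{1/2}}w\,dw
=O(\log M)
$$
for fixed $k$. Therefore \eqref{e:low} gives
$$
E\Bigl\|\sum_j\vep_jX_{nj}\Bigr\|\ge c\sqrt{\pi_k}\,M\sqrt{np}\cdot
\frac{\ell_n-O(\log M)}M .
$$
The last factor tends to infinity along the subsequence, and \eqref{e:goal}
follows.
\end{proof}

\bigskip
\noindent{\bf Summary.} Theorem \ref{t:main} settles when $S_n$ is
asymptotically Gaussian under \eqref{e:standing}. Theorems \ref{t:type} and
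\ref{t:stable} show how far its small ball condition can be made explicit. Two
questions are not answered here.
\begin{itemize}
\item Theorem \ref{t:stable} keeps the assumption $ER^2<\infty$. What is the
threshold for heavier overshoots?
\item The threshold $m_n$ is sharp over all spaces, and is attained in $c_0$,
while in spaces of type 2 there is no threshold. What is it in other given
spaces?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{dA70} A. de Acosta, Existence and convergence of probability measures
in Banach spaces, \emph{Trans. Amer. Math. Soc.} 152 (1970), 273--298.

\bibitem{dA81} A. de Acosta, Inequalities for $B$-valued random vectors with
applications to the strong law of large numbers, \emph{Ann. Probab.} 9 (1981),
157--161.

\bibitem{AG} A. Araujo and E. Gin\'e, \emph{The Central Limit Theorem for Real
and Banach Valued Random Variables}, Wiley, 1980.

\bibitem{BM} Ph. Barbe and W. P. McCormick, Invariance principles for some
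FARIMA and nonstationary linear processes in the domain of a stable
distribution, arXiv:1007.0576.

\bibitem{C} A. Chakrabarty, Central limit theorem for truncated heavy tailed
Banach valued random vectors, \emph{Electron. Commun. Probab.} 15 (2010),
346--364.

\bibitem{CS} A. Chakrabarty and G. Samorodnitsky, Understanding heavy tails in
a bounded world or, is a truncated heavy tail heavy or not?, \emph{Stoch.
Models} 28 (2012), 109--143; arXiv:1001.3218.

\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov, \emph{Limit Distributions for
Sums of Independent Random Variables}, Addison-Wesley, 1954.

\bibitem{GP} P. S. Griffin and W. E. Pruitt, Asymptotic normality and
subsequential limits of trimmed sums, \emph{Ann. Probab.} 17 (1989),
1186--1219.

\bibitem{HP} J. Hoffmann-J{\o}rgensen and G. Pisier, The law of large numbers
and the central limit theorem in Banach spaces, \emph{Ann. Probab.} 4 (1976),
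587--599.

\bibitem{KL} J. Kuelbs and M. Ledoux, Extreme values and a Gaussian central
limit theorem, \emph{Probab. Theory Related Fields} 74 (1987), 341--355.

\bibitem{LT86} M. Ledoux and M. Talagrand, Conditions d'int\'egrabilit\'e pour
les multiplicateurs dans le TLC banachique, \emph{Ann. Probab.} 14 (1986),
916--921.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces},
Springer, 1991.

\bibitem{P} V. Paulauskas, Limit theorems for linear processes with tapered
innovations and filters, arXiv:2111.08321.

\end{thebibliography}

\end{document}
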